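\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{A short proof of the TSSCPP expansion of the tournament generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Totally symmetric self-complementary plane partitions (TSSCPPs) and tournaments can both be encoded as staircase arrays of integers. Striker used these arrays to write the tournament generating function as a sum over TSSCPPs, by means of an algorithm that exchanges pieces of diagonals and a weighted count of its fibers. We prove her two identities without the algorithm and without the count. The first holds because sorting preserves entrywise inequalities, and the second is the binomial theorem applied once per row. The second argument also gives an expansion in all the variables in which every summand factors.
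\end{abstract}

\maketitle

\section{Introduction}

A totally symmetric self-complementary plane partition (TSSCPP) of order $n$ is a plane partition in a $2n\times2n\times2n$ box that is unchanged by permuting the axes and by complementation. There are as many of these as there are $n\times n$ alternating sign matrices (ASMs)~\cite{Andrews,Zeilberger}. Striker~\cite{Striker09,Striker11} found a further parallel between the two families: each indexes an expansion of the tournament generating function $\prod_{i<j}(x_i+\lambda x_j)$. We give a simpler proof of her expansion over TSSCPPs, stated here as Theorem~\ref{thm:main}. The proof takes two paragraphs, one for each identity in the theorem, and uses only the definitions.

\section{Tournament arrays and TSSCPP arrays}

Fix $n\ge1$. We consider integer arrays $\alpha=(\alpha_{i,j})$, with $1\le i\le n$ and $0\le j\le n-i$, whose leftmost column is $\alpha_{i,0}=i$. \emph{Diagonal $d$} consists of the entries with $i+j=d$. For $j\ge1$, the \emph{southwest neighbor} of $\alpha_{i,j}$ is $\alpha_{i+1,j-1}$. The following objects come from~\cite{Striker09}.

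\begin{definition}
A \emph{tournament array} is an array in which every $\alpha_{i,j}$ with $j\ge1$ is equal to its southwest neighbor or is one less. A \emph{TSSCPP array} is a tournament array whose rows weakly increase. Let $\mathcal T_n$ and $\mathcal S_n$ be the sets of tournament arrays and TSSCPP arrays. A \emph{row shuffle} of $\alpha\in\mathcal S_n$ is a tournament array whose $i$th row is a rearrangement of the $i$th row of $\alpha$ for every $i$.
\end{definition}

In other words, row $i$ of a tournament array is made from row $i+1$ by \emph{keeping} some entries, \emph{lowering} the others by one, and writing $i$ in front. Following a diagonal from column $0$ shows that $i\le\alpha_{i,j}\le i+j$. Hence $\mathcal T_n$ and $\mathcal S_n$ are the sets called $Y_n(\{b,r,(g)\})$ and $Y_n(\{b,r,(g),y\})$ in~\cite{Striker09}. The choice made at $\alpha_{i,j}$ records the game between players $i$ and $i+j$, with a kept entry meaning that $i+j$ wins.

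Here is an example of order $4$, with the kept entries in bold. The array on the left is explained in Proposition~\ref{prop:bij}.
\[
\begin{array}{c}
\text{Fundamental domain}\\
\begin{array}{cccc}2&1&0&0\\ &1&0&0\\ &&0&0\\ &&&0\end{array}
\end{array}
\Longleftrightarrow
\begin{array}{c}
\text{TSSCPP array}\\
\begin{array}{cccc}1&1&\mathbf2&\mathbf3\\ 2&2&\mathbf3&\\ 3&3&&\\ 4&&&\end{array}
\end{array}
\qquad\qquad
\begin{array}{c}
\text{A row shuffle}\\
\begin{array}{cccc}1&\mathbf2&\mathbf3&1\\ 2&\mathbf3&2&\\ 3&3&&\\ 4&&&\end{array}
\end{array}
\]

The next proposition justifies the name of $\mathcal S_n$ and is not used afterward. It is obtained in~\cite{Striker09} from a poset isomorphism. The direct map below is a form of Doran's lattice path encoding~\cite{Doran}; see also~\cite{BC}. We start from the description of TSSCPPs due to Mills, Robbins, and Rumsey~\cite{MRR}: sending a TSSCPP $(t_{p,q})$ of order $n$ to its fundamental domain $s_{p,q}=t_{n+p,n+q}$, $1\le p\le q\le n$, is a bijection onto the triangular integer arrays that weakly decrease in $p$ and in $q$ and satisfy $0\le s_{p,q}\le n-q$.

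\begin{proposition}\label{prop:bij}
The set $\mathcal S_n$ is in bijection with the set of TSSCPPs of order $n$.
\end{proposition}

\begin{proof}
Put $\nu^{(i)}=(s_{1,i},s_{2,i+1},\dots,s_{n+1-i,n})$. The conditions on $s$ say that consecutive $\nu^{(i)}$ are interlacing partitions and that $\nu^{(i)}_1\le n-i$. Equivalently, the Young diagram of $\nu^{(i)}$ has at most $n-i$ columns and, for $i<n$, arises from that of $\nu^{(i+1)}$ by adding at most one box to each column. Let $\alpha_{i,j}-i$ be the height of column $n+1-i-j$ of $\nu^{(i)}$. Diagrams with at most $n-i$ columns correspond to weakly increasing rows beginning with $i$. An entry and its southwest neighbor refer to the same column, and the entry is kept or lowered according as a box is added there or not. So these chains of diagrams correspond exactly to the elements of $\mathcal S_n$.
\end{proof}

\section{The expansion over TSSCPPs}

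Robbins and Rumsey~\cite{RR} expanded $\prod_{i<j}(x_i+\lambda x_j)$ as a sum over ASMs. Striker's counterpart uses the following statistics of a tournament array $\alpha$. Let $E(\alpha)$ be the number of kept entries, that is, of entries equal to their southwest neighbor. Among these, let $E_i(\alpha)$ count those in row $i$, let $E_{i,k}(\alpha)$ count those in row $i$ with value $k$, and let $E^d(\alpha)$ count those on diagonal $d$. Let $C_{i,k}(\alpha)$ count all entries of row $i$ with value $k$.

\begin{theorem}[Striker {\cite[Theorem 5.3]{Striker09}}]\label{thm:main}
For all $n\ge1$,
\begin{equation}\label{eq:x}
\prod_{1\le i<j\le n}(x_i+\lambda x_j)
=\sum_{\alpha\in\mathcal S_n}\lambda^{E(\alpha)}\prod_{i=1}^{n-1}x_i^{\,n-i-E_i(\alpha)}
\sum_{\substack{\text{row shuffles}\\ \beta\text{ of }\alpha}}\ \prod_{d=2}^{n}x_d^{E^d(\beta)}
\end{equation}
and
\begin{equation}\label{eq:lambda}
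(1+\lambda)^{\binom n2}
=\sum_{\alpha\in\mathcal S_n}\lambda^{E(\alpha)}\prod_{1\le i\le k\le n-1}\binom{C_{i+1,k}(\alpha)}{E_{i,k}(\alpha)}.
\end{equation}
\end{theorem}

In~\cite{Striker09} the last product of~\eqref{eq:x} is printed with limits $1$ and $n-1$. This is a slip of indexing, since $x_n$ would then be absent from the right side.

\begin{proof}[Proof of~\eqref{eq:x}]
Expand the product, and encode the choice of $x_i$ or $\lambda x_d$ from the factor $x_i+\lambda x_d$ by a lowered or kept entry, respectively, in row $i$ and diagonal $d$. This gives
\begin{equation}\label{eq:expand}
\sum_{\beta\in\mathcal T_n}\lambda^{E(\beta)}\prod_{i=1}^{n-1}x_i^{\,n-i-E_i(\beta)}\prod_{d=2}^nx_d^{E^d(\beta)}.
\end{equation}
Let $u$ be row $i+1$ of $\beta$, and let $v$ be row $i$ without its first entry, which is a smallest entry of that row. The defining condition on $\beta$ is that $u-1\le v\le u$ entrywise. Sorting two vectors into increasing order preserves an entrywise inequality $a\le b$, because at least $m$ entries of $a$ are at most the $m$th smallest entry of $b$. So sorting every row of $\beta$ gives a tournament array $\alpha$, and this is the only element of $\mathcal S_n$ of which $\beta$ is a row shuffle. The number $n-i-E_i(\beta)$ of lowered entries in row $i$ is the sum of $u$ minus the sum of $v$, which sorting does not change. Thus $E_i(\beta)=E_i(\alpha)$ and $E(\beta)=E(\alpha)$, and grouping the terms of~\eqref{eq:expand} by $\alpha$ gives~\eqref{eq:x}.
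\end{proof}

\begin{proof}[Proof of~\eqref{eq:lambda}]
Row $i+1$ contains no $i$ and at most one $n$, so the binomial coefficients with $k=i$ or $k=n$ equal $1$. The summand is therefore $w_1\cdots w_{n-1}$, where
\[
w_i=\prod_{k=i+1}^{n}\binom{C_{i+1,k}}{E_{i,k}}\lambda^{E_{i,k}}
\]
depends only on rows $i$ and $i+1$. Fix a weakly increasing row $i+1$. Its block of $k$'s produces only the values $k-1$ and $k$, so row $i$ weakly increases exactly when the kept entries come last in each block. Choosing row $i$ thus amounts to choosing each $E_{i,k}\in\{0,\dots,C_{i+1,k}\}$ freely, and the binomial theorem gives
\[
\sum_{\text{row }i}w_i=\prod_{k=i+1}^n(1+\lambda)^{C_{i+1,k}}=(1+\lambda)^{n-i}.
\]
This does not depend on row $i+1$. Summing over row $1$, then over row $2$, and so on, we obtain $\prod_{i=1}^{n-1}(1+\lambda)^{n-i}=(1+\lambda)^{\binom n2}$.
\end{proof}

The only earlier proof we know of is Striker's~\cite{Striker09}; see also the full version of that paper~\cite[Section~6]{Striker11}. The encoding~\eqref{eq:expand}, the grouping by row shuffles, and the observation that a descent above an increasing row can occur only over equal entries are all hers. She passes from $\beta$ to $\alpha$ by a sequence of exchanges that stays inside $\mathcal T_n$. Each exchange has to carry two diagonal tails along with it, and so alters the rows above. One must then run this process through all the rows, identify its fibers, follow the weights through the exchanges, and count each fiber. These steps disappear when the rows are sorted all at once and~\eqref{eq:lambda} is summed directly. The fact about sorting that we used is classical: it is the reason why sorting the rows of a matrix leaves sorted columns sorted (see~\cite{GK}). Summing out one row at a time is the usual transfer matrix device.

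\section{Row shuffles and a factored expansion}

We proved the two identities independently. For completeness we check that setting every $x_i=1$ turns~\eqref{eq:x} into~\eqref{eq:lambda} term by term, as in~\cite{Striker09}. This needs no exchanges either.

\begin{proposition}
An array $\alpha\in\mathcal S_n$ has $\prod_{1\le i<k\le n}\binom{C_{i+1,k}(\alpha)}{E_{i,k}(\alpha)}$ row shuffles.
\end{proposition}

\begin{proof}
In any tournament array and for $k>i$, the number of entries at least $k$ in row $i$ equals $E_{i,k}$ plus the number of entries greater than $k$ in row $i+1$. Suppose that row $i+1$ of $\beta\in\mathcal T_n$ is a rearrangement of row $i+1$ of $\alpha$. Then the same is true of row $i$ if and only if $E_{i,k}(\beta)=E_{i,k}(\alpha)$ for all $k>i$. So the row shuffles are built from the bottom up by choosing which $E_{i,k}(\alpha)$ of the $C_{i+1,k}(\alpha)$ copies of $k$ to keep.
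\end{proof}

The proof of~\eqref{eq:lambda} also works with the variables left in, and it then gives an expansion with no sum over shuffles. Let $X_{i,k}(\alpha)=\{x_{i+j}:\alpha_{i,j}=k\}$. Write $e_m(X)$ for the $m$th elementary symmetric polynomial in a set $X$ of variables, with $e_0=1$.

\begin{theorem}\label{thm:factored}
For all $n\ge1$,
\begin{equation}\label{eq:factored}
\prod_{1\le i<j\le n}(x_i+\lambda x_j)
=\sum_{\alpha\in\mathcal S_n}\lambda^{E(\alpha)}\prod_{i=1}^{n-1}x_i^{\,n-i-E_i(\alpha)}
\prod_{1\le i<k\le n}e_{E_{i,k}(\alpha)}\bigl(X_{i+1,k}(\alpha)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The summand is $w_1\cdots w_{n-1}$, where now
\[
w_i=\prod_{k=i+1}^n\lambda^{E_{i,k}}\,x_i^{\,C_{i+1,k}-E_{i,k}}\,e_{E_{i,k}}(X_{i+1,k}).
\]
With row $i+1$ fixed, the $E_{i,k}$ range freely as before, and the sets $X_{i+1,k}$ partition $\{x_{i+1},\dots,x_n\}$. Hence
\[
\sum_{\text{row }i}w_i=\prod_{k=i+1}^n\ \prod_{x\in X_{i+1,k}}(x_i+\lambda x)=\prod_{j=i+1}^n(x_i+\lambda x_j).
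\]
This does not depend on row $i+1$, so we may again sum over rows $1,2,\dots,n-1$ in turn.
\end{proof}

Both~\eqref{eq:x} and~\eqref{eq:factored} specialize term by term to~\eqref{eq:lambda}, but they are different expansions. For the TSSCPP array displayed in Section~2, the sum over row shuffles is $x_4^2(x_2+x_3)+x_3^2(x_2+x_4)$, while the product of elementary symmetric polynomials is $x_4(x_2+x_3)(x_3+x_4)$. As in the formula of Robbins and Rumsey, each summand of~\eqref{eq:factored} is a product that can be read from a single array.

\begin{thebibliography}{MRR86}

\bibitem[And94]{Andrews}
G.~E. Andrews, \emph{Plane partitions V: The TSSCPP conjecture}, J. Combin. Theory Ser. A \textbf{66} (1994), 28--39.

\bibitem[BC26]{BC}
A.~Beveridge and I.~Calaway, \emph{Approval ballot triangles and strict-sense ballots}, arXiv:2601.14835 (2026).

\bibitem[Dor93]{Doran}
W.~F. Doran IV, \emph{A connection between alternating sign matrices and totally symmetric self-complementary plane partitions}, J. Combin. Theory Ser. A \textbf{64} (1993), 289--310.

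\bibitem[GK72]{GK}
D.~Gale and R.~M. Karp, \emph{A phenomenon in the theory of sorting}, J. Comput. System Sci. \textbf{6} (1972), 103--115.

\bibitem[MRR86]{MRR}
W.~H. Mills, D.~P. Robbins, and H.~Rumsey, Jr., \emph{Self-complementary totally symmetric plane partitions}, J. Combin. Theory Ser. A \textbf{42} (1986), 277--292.

\bibitem[RR86]{RR}
D.~P. Robbins and H.~Rumsey, Jr., \emph{Determinants and alternating sign matrices}, Adv. Math. \textbf{62} (1986), 169--184.

\bibitem[Str09]{Striker09}
J.~Striker, \emph{The poset perspective on alternating sign matrices}, FPSAC 2009, Discrete Math. Theor. Comput. Sci. Proc. \textbf{AK} (2009), 813--824; arXiv:0905.4495.

\bibitem[Str11]{Striker11}
J.~Striker, \emph{A unifying poset perspective on alternating sign matrices, plane partitions, Catalan objects, tournaments, and tableaux}, Adv. in Appl. Math. \textbf{46} (2011), 583--609; arXiv:1408.5391.

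\bibitem[Zei96]{Zeilberger}
D.~Zeilberger, \emph{Proof of the alternating sign matrix conjecture}, Electron. J. Combin. \textbf{3} (1996), no.~2, R13.

\end{thebibliography}

\end{document}
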